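\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mm}{\mathfrak m}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{\bf Buchsbaum complexes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Buchsbaum complex of dimension $d-1$ whose $k$-th Betti number is at
least $2$ is shown to have at least $3(d-k)$ vertices. For $k=1$ this
is sharp. It follows that the conjecture of Terai and Yoshida on
Buchsbaum Stanley--Reisner rings with $q$-linear resolution is false
for every $q\geq 3$.
\end{abstract}

\maketitle

\section*{Introduction}

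Fix a field $K$ and a simplicial complex $\Delta$ of dimension $d-1$
with $n$ vertices. Write $K[\Delta]=S/I_\Delta$ for its
Stanley--Reisner ring, $\mm$ for the graded maximal ideal and $c=n-d$
for the codimension. Suppose that $K[\Delta]$ is Buchsbaum and that
$I_\Delta$ has a $q$-linear resolution, where $2\leq q\leq d$. Terai
and Yoshida \cite{TY} proved that $h=\dim_K H^{q-1}_\mm(K[\Delta])$
satisfies
$$0\leq h\leq h_{c,d,q}:=\frac{c(c+1)\cdots(c+q-2)}{d(d-1)\cdots(d-q+2)}.$$
Refining a problem of Hibi \cite{Hi}, they conjectured that for all
$c\geq 1$ and $2\leq q\leq d$ every integer $h$ in this range occurs,
and they confirmed this for $d=q=3$. We prove that the conjecture
fails for every $q\geq 3$ as soon as $d\geq 4q-6$ (see Theorem
\ref{false}). For $q=3$ and $h=2$ we find the condition which
replaces it: such a ring exists if and only if $c\geq 2d-3$ (see
Theorem \ref{exact}). The conjectured threshold is about $\sqrt2\,d$.

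The obstruction does not depend on the resolution. A Buchsbaum complex
with Betti number $\beta_k\geq 2$ contains three pairwise disjoint
faces with $d-k$ vertices each, so that $n\geq 3(d-k)$ (see Theorem
\ref{main}). The best earlier bound known to us is the inequality
$\binom{d}{k+1}\beta_k\leq\binom{c+k}{k+1}$ of Novik and Swartz
\cite{NS}. For $\beta_k=2$ and fixed $k$ it gives
$n\geq(1+2^{1/(k+1)})d-O(1)$. The case $\beta_k\geq 1$, where
$n\geq 2d-k$, is also treated in \cite{VZ}. Our proof multiplies three
zero-divisors in the sense of Farber \cite{Fa}. Products in the
cohomology of $\Delta$ itself were used to count vertices in
\cite{GMP}, but these may all vanish in our situation. The complexes
which attain our bound (see Proposition \ref{theta}) are assembled
from strips of consecutive vertices, as in K\"uhnel's work \cite{Ku}.
We describe them by subtrees of a graph, a device taken from Datta and
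Singh \cite{DS}.

There are consequences for closed $m$-manifolds. A connected one which
is not simply connected needs $2m+3$ vertices in a combinatorial
triangulation if $m\geq 3$ \cite{BK}, and this is attained by a sphere
bundle over the circle \cite{Ku}. For $\beta_1=2$ the inequality of
\cite{NS}, \cite{LSS}, \cite{Mu} gives about $(1+\sqrt2)m$ vertices.
We show that for $m\geq 4$ at least $3m+1$ are needed, and that $3m+3$
are enough (see Theorems \ref{closed} and \ref{sums}). This recovers
the theorem of Singh \cite{Si} that no tight-neighborly manifold has
$\beta_1=2$, and shows that $\beta_1=3$ occurs only in dimension $4$
(see Corollary \ref{tight}).

\section{Disjoint faces}

Homology and cohomology have coefficients in $K$, and
$\beta_k(\Delta)=\dim_K\widetilde H^k(\Delta)$. We call $\Delta$
{\em Buchsbaum} if $K[\Delta]$ is so. By Schenzel's theorem \cite{Sc},
this holds if and only if $\Delta$ is pure and the link of every
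nonempty face is Cohen--Macaulay. In that case
\begin{equation}\label{links}
\widetilde H^j(\lk F)=0\quad\text{for }\ \emptyset\neq F\in\Delta,\ \
j<d-1-|F|,
\end{equation}
and
\begin{equation}\label{local}
\dim_K H^i_\mm(K[\Delta])=\beta_{i-1}(\Delta)\quad\text{for }\ i<d
\end{equation}
(see also \cite[Chapter II]{St}).

Let $X$ be the geometric realization of $\Delta$. A point $x\in X$ is
given by its barycentric coordinates $x_v$, and
$\supp x=\{v:x_v>0\}$ is a face of $\Delta$.

\begin{Lemma}\label{homotopy}
The set $U=\{(x,y)\in X^2:\supp x\cap\supp y\neq\emptyset\}$ is open,
and the two projections $U\to X$ are homotopic.
\end{Lemma}

\begin{proof}
The set $U$ is defined by the inequality $\sum_v x_vy_v>0$, so it is
open. For $(x,y)\in U$ let $\mu(x,y)$ be the point with coordinates
$x_vy_v/\sum_u x_uy_u$. It depends continuously on $(x,y)$, and its
support is $\supp x\cap\supp y$. Therefore the segments from
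$\mu(x,y)$ to $x$ and to $y$ lie in $X$. Both projections are thus
homotopic to $\mu$.
\end{proof}

Let $D\subset X^3$ be the set of triples whose supports are pairwise
disjoint. For $\alpha\in H^*(X)$ we denote by $\alpha_s\in H^*(X^3)$
its pull-back along the $s$-th projection. Given two classes
$\alpha,\gamma$, put
$$w(\alpha,\gamma)=(\alpha_1-\alpha_2)(\alpha_2-\alpha_3)
(\gamma_3-\gamma_1)\in H^*(X^3).$$

\begin{Lemma}\label{product}
The class $w(\alpha,\gamma)$ restricts to zero on $X^3\setminus D$.
\end{Lemma}

\begin{proof}
Put $Z=X^3\setminus D$. Let $U_{st}\subset Z$ be the open set where
the supports of the $s$-th and the $t$-th point meet. Then
$Z=U_{12}\cup U_{23}\cup U_{13}$. By Lemma \ref{homotopy}, the three
factors of $w(\alpha,\gamma)$ vanish on $U_{12}$, $U_{23}$ and
$U_{13}$ respectively. Their restrictions to $Z$ therefore lift to
$H^*(Z,U_{12})$, $H^*(Z,U_{23})$ and $H^*(Z,U_{13})$. The product of
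the lifts lies in $H^*(Z,Z)=0$.
\end{proof}

So far $\Delta$ was arbitrary. The Buchsbaum property ensures that
cohomology classes are detected on large faces. For $t\geq 1$ consider
the open set
$$Y_t=\{x\in X:|\supp x|\geq t\}.$$

\begin{Lemma}\label{large}
If $\Delta$ is Buchsbaum and $1\leq k\leq d-1$, then the restriction
$H^k(X)\to H^k(Y_{d-k})$ is injective.
\end{Lemma}

\begin{proof}
Since $Y_1=X$, it suffices to prove that $H^k(Y_t,Y_{t+1})=0$ for
$1\leq t<d-k$. The set $Y_t\setminus Y_{t+1}$ is the disjoint union of
the relative interiors $F^\circ$ of the faces with $|F|=t$. Each
$F^\circ$ is closed in $Y_t$ and has the open neighborhood
$O_F=\{x:\supp x\supset F\}$ in $Y_t$. By excision,
$$H^k(Y_t,Y_{t+1})\cong\bigoplus_{|F|=t}H^k(O_F,O_F\setminus F^\circ).$$
The set $O_F$ is contractible, and $O_F\setminus F^\circ$ is
homeomorphic to the product of $F^\circ\times(0,1)$ with the
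realization of $\lk F$. Hence the summand of $F$ is
$\widetilde H^{k-1}(\lk F)$. This is zero by \eqref{links}, because
$k-1<d-1-t$.
\end{proof}

\begin{Theorem}\label{main}
Let $\Delta$ be a Buchsbaum complex of dimension $d-1$ and let
$1\leq i\leq j$. Suppose that $\alpha\in H^i(\Delta)$ and
$\gamma\in H^j(\Delta)$ are linearly independent in $H^*(\Delta)$.
Then $\Delta$ has three pairwise disjoint faces with $d-i$, $d-i$ and
$d-j$ vertices. In particular, if $\beta_k(\Delta)\geq 2$ for some
$k\geq 1$, then $n\geq 3(d-k)$.
\end{Theorem}

\begin{proof}
Note that $j\leq d-1$, since $\gamma\neq 0$. Put
$P=Y_{d-i}\times Y_{d-i}\times Y_{d-j}$. We have to show that $P$
meets $D$. By Lemma \ref{product}, this will follow if
$w(\alpha,\gamma)$ is nonzero on $P$.

Expand $w(\alpha,\gamma)$ into eight terms. Only two of them involve
all three indices, namely $\alpha_1\alpha_2\gamma_3$ and
$-\alpha_2\alpha_3\gamma_1$. Each of the other six has degree zero in
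some factor of the K\"unneth decomposition. As $i,j\geq 1$, these six
contribute nothing to the summand
$$H^i(Y_{d-i})\otimes H^i(Y_{d-i})\otimes H^j(Y_{d-j})$$
of $H^*(P)$.

If $i<j$, the component of $w(\alpha,\gamma)|_P$ in this summand is
$\alpha\otimes\alpha\otimes\gamma$. It is nonzero by Lemma
\ref{large}. If $i=j$, the component is
$$\alpha\otimes\alpha\otimes\gamma-\gamma\otimes\alpha\otimes\alpha.$$
By the same lemma, $\alpha$ and $\gamma$ remain linearly independent
in $H^i(Y_{d-i})$. So the component is again nonzero.
\end{proof}

For $k=0$ the bound $n\geq 3(d-k)$ is obvious, since a pure complex
with three connected components has three disjoint facets. Together
with \eqref{local}, the theorem gives the following statement about
rings of small codimension.

\begin{Corollary}\label{length}
Let $K[\Delta]$ be Buchsbaum of dimension $d$ and codimension $c$, and
let $1\leq k\leq d-2$. If $c<2d-3k$, then
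$$\sum_{i=2}^{k+1}\dim_K H^i_\mm(K[\Delta])\leq 1.$$
\end{Corollary}

The next example shows that purity alone is not enough in Theorem
\ref{main}.

\begin{Example}
Take six disjoint sets $V_{rs}$, $1\leq r<s\leq 4$, each with $t\geq 2$
elements. Let $\sigma_r$ be the union of the three sets which carry
the index $r$. The complex with facets $\sigma_1,\ldots,\sigma_4$ is
pure, with $d=3t$ and $n=2d<3(d-1)$. The nerve of its facets is the
complete graph on four nodes, so $\beta_1=3$.
\end{Example}

One cohomology class is not enough either. With two classes, the bound
cannot be raised by more than $k$.

\begin{Example}\label{cyclic}
Let $1\leq k\leq d-2$. Let $\Gamma$ be the Alexander dual of the
boundary of the cyclic polytope of dimension $2(d-k-1)$ with $2d-k$
vertices. By \cite{TY}, $\Gamma$ is Buchsbaum of dimension $d-1$ and
$\beta_k(\Gamma)=1$. Glue two copies of $\Gamma$ along a facet. The
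link of a nonempty face of the common facet is a union of two
Cohen--Macaulay complexes which meet in a facet, so it is
Cohen--Macaulay. We obtain a Buchsbaum complex with $\beta_k=2$ and
$3d-2k$ vertices.
\end{Example}

\section{Graphs of facets}

In this section we construct Buchsbaum complexes with $\beta_1=2$ on
$3d-3$ vertices, one less than in Example \ref{cyclic}. We assume that
$d\geq 3$. For a set $W$ of vertices, $\Delta_W$ is the induced
subcomplex. Recall that $\Delta$ is {\em $2$-Leray} if
$H_j(\Delta_W)=0$ for all $W$ and all $j\geq 2$.

Let $\Theta$ be a finite connected simple graph. Suppose that each
node $t$ of $\Theta$ is labelled by a set $\sigma_t$ with $d$
elements, and that the labels of adjacent nodes have exactly $d-1$
elements in common. Let $\Delta$ be the complex generated by the
labels. For a nonempty face $F$, let $T_F$ be the subgraph of $\Theta$
induced on the nodes $t$ with $F\subset\sigma_t$. The first lemma is a
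variant of the construction in \cite{DS}.

\begin{Lemma}\label{trees}
Suppose that $T_v$ is a tree for every vertex $v$ of $\Delta$, and
that each intersection $T_u\cap T_v$ is empty or connected. Then:
\begin{enumerate}
\item For every nonempty face $F$ the graph $T_F$ is a tree. Moreover,
$\lk F$ has a shelling in which each facet after the first is attached
along a single face of codimension one.
\item The complex $\Delta$ is Buchsbaum and $2$-Leray, and
$H_1(\Delta)\cong H_1(\Theta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose $v\in F$. Then $T_F$ is the intersection of the subtrees
$T_u\cap T_v$, $u\in F$, of the tree $T_v$. So it is a tree. Root it
and list its nodes so that parents come before children. Let $t$ be a
node with parent $s$, and let $\sigma_t\setminus\sigma_s=\{z\}$. The
subtree $T_{F\cup\{z\}}$ of $T_F$ contains $t$ but not $s$. Hence it
contains no node listed before $t$. So $\sigma_t\setminus F$ meets the
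earlier facets of the link exactly in the subsets of
$\sigma_t\setminus(F\cup\{z\})$.

(2) By (1), the links of the nonempty faces are shellable, so $\Delta$
is Buchsbaum. Orient the edges of $\Theta$. Write $C(\sigma)$ for the
non-augmented chain complex of the simplex on a set $\sigma$. For
every $W$ there is a sequence of chain complexes
$$0\to\bigoplus_{st\in E(\Theta)}C(\sigma_s\cap\sigma_t\cap W)\to
\bigoplus_{t}C(\sigma_t\cap W)\to C(\Delta_W)\to 0,$$
where the first map is the difference of the two inclusions and the
second is the sum of the inclusions. The part of this sequence which
belongs to a nonempty face $F\subset W$ is the augmented chain complex
of the tree $T_F$. Thus the sequence is exact. Its first two terms
have homology only in degree zero, which gives $H_j(\Delta_W)=0$ for
$j\geq 2$. When $W$ is the whole vertex set, the map induced on $H_0$
by the first arrow is the boundary map of $\Theta$. Hence
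$H_1(\Delta)\cong H_1(\Theta)$.
\end{proof}

Put $p=d-2\geq 1$. We use $3p+3=3d-3$ vertices: those of the two
disjoint sets
$$A=\{a,b,x_1,\ldots,x_p\},\qquad B=\{u,v,y_1,\ldots,y_p\},$$
and $p-1$ further vertices $z_1,\ldots,z_{p-1}$. Consider the words
\begin{align*}
W_1&=b,\ a,\ x_1,\ldots,x_p,\ u,\ y_1,\ldots,y_p,\ v,\\
W_2&=x_p,\ldots,x_1,\ b,\ a,\ y_p,\ldots,y_1,\ v,\ u,\\
W_3&=a,\ x_p,\ldots,x_1,\ b,\ z_1,\ldots,z_{p-1},\ v,\ u,\
y_1,\ldots,y_p.
\end{align*}
A {\em window} of a word is a set of $d$ consecutive letters. In each
word the first window is $A$ and the last is $B$. The successive
windows of $W_r$ label the nodes of a path $P_r$. Identifying the
first nodes of the three paths, and also their last nodes, we get a
labelled graph $\Theta$ with $\beta_1(\Theta)=2$. Let $N_d$ be the
complex generated by the labels.

\begin{Proposition}\label{theta}
The labelled graph $\Theta$ satisfies the hypotheses of Lemma
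\ref{trees}. Thus $N_d$ is a $2$-Leray Buchsbaum complex of dimension
$d-1$ with $3d-3$ vertices and $\beta_1(N_d)=2$. Its non-edges are the
pairs $\{x_i,v\}$ with $i\geq 2$, and the pairs formed by some $z_t$
and a letter at distance at least $d$ from it in $W_3$.
\end{Proposition}

\begin{proof}
For a letter $e\in A$, the graph $T_e$ is a union of initial segments
of $P_1,P_2,P_3$ which avoids the node $B$. So it is a subtree of the
tree $\Theta-B$. Likewise $T_e$ is a subtree of the tree $\Theta-A$
for $e\in B$. Each $T_{z_t}$ is a segment in the interior of $P_3$,
and is therefore a subtree of both. Two subtrees of a tree have empty
or connected intersection. It remains to consider $T_e\cap T_f$ for
$e\in A$ and $f\in B$.

This intersection meets each $P_r$ in a segment, which is nonempty
exactly when $e$ and $f$ are at distance at most $p+1$ in $W_r$. The
positions of the letters are as follows.
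$$\begin{array}{c|cccccc}
 & a & b & x_i & u & v & y_j\\ \hline
W_1 & 2 & 1 & 2+i & p+3 & 2p+4 & p+3+j\\
W_2 & p+2 & p+1 & p+1-i & 2p+4 & 2p+3 & 2p+3-j\\
W_3 & 1 & p+2 & p+2-i & 2p+3 & 2p+2 & 2p+3+j
\end{array}$$
Hence the pairs in $A\times B$ at distance at most $p+1$ are
\begin{equation}\label{lists}
\begin{array}{ll}
\text{in }W_1: & au,\quad x_iu,\quad x_iy_j\ (j\leq i),\\
\text{in }W_2: & av,\quad ay_j,\quad by_j,\quad x_iy_j\ (j>i),\\
\text{in }W_3: & bu,\quad bv,\quad x_1v.
\end{array}
\end{equation}
No pair is listed twice, so $T_e\cap T_f$ is empty or connected. The
only pairs in $A\times B$ which are not listed are the $x_iv$ with
$i\geq 2$. The description of the non-edges follows, since $A$ and $B$
are faces and the $z_t$ occur only in $W_3$.
\end{proof}

To obtain a linear resolution we must fill in the non-edges. We do
this by shelling steps.

\begin{Lemma}\label{step}
Let $\Delta$ be a $2$-Leray Buchsbaum complex of dimension $d-1$. Let
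$R\subset\sigma$ be sets with $|\sigma|=d$ and $|R|\in\{1,2\}$.
Suppose that $R\notin\Delta$ and that $\sigma\setminus\{e\}\in\Delta$
for every $e\in R$. Then the complex $\Delta'$ obtained by adding the
facet $\sigma$ is $2$-Leray and Buchsbaum, and it has the same
homology as $\Delta$.
\end{Lemma}

\begin{proof}
The new faces are the sets between $R$ and $\sigma$. Only the links of
subsets $F$ of $\sigma$ are affected. If $F\supset R$, the link of $F$
in $\Delta'$ is a simplex. If $F\neq\emptyset$ does not contain $R$,
then its link is obtained from $\lk_\Delta F$ by attaching the simplex
$\sigma\setminus F$ along one or two of its faces of codimension one.
It is thus a union of two Cohen--Macaulay complexes of the same
dimension whose intersection is Cohen--Macaulay of dimension one less.
Such a union is Cohen--Macaulay by the Depth Lemma. So $\Delta'$ is
Buchsbaum.

The chain complex of the pair $(\Delta'_W,\Delta_W)$ is zero unless
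$R\subset W$. If $R\subset W$, it is a shift of the augmented chain
complex of the simplex on $(\sigma\cap W)\setminus R$. It is then
exact unless $\sigma\cap W=R$, in which case it is concentrated in
degree $|R|-1\leq 1$. Hence $\Delta'$ is $2$-Leray. As $d\geq 3$, we
have $\sigma\neq R$, and so $H_*(\Delta',\Delta)=0$.
\end{proof}

\begin{Lemma}\label{sweep}
Let $\Delta$ be a $2$-Leray Buchsbaum complex of dimension $d-1$, and
let $z,e_1,\ldots,e_l$ be distinct vertices, $l\geq d-2$. Suppose that
\begin{enumerate}
\item any $d-1$ consecutive terms of $e_1,\ldots,e_l$ form a face,
\item $\{z,e_1,\ldots,e_{d-2}\}$ is a face,
\item $\{z,e_s\}$ is a non-edge for $d-1\leq s\leq l$.
\end{enumerate}
Then $\Delta$ is contained in a $2$-Leray Buchsbaum complex with the
same vertices, dimension and homology, whose additional edges are
exactly the pairs in {\rm(3)}.
\end{Lemma}

\begin{proof}
For $s=d-1,\ldots,l$ in turn, apply Lemma \ref{step} to
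$$\sigma=\{z,e_{s-d+2},\ldots,e_s\},\qquad R=\{z,e_s\}.$$
The set $\sigma\setminus\{z\}$ is a face by (1). The set
$\sigma\setminus\{e_s\}$ is a face by (2) at the first step, and
afterwards it lies in the facet added just before. The only edge
created at each step is $R$.
\end{proof}

\begin{Proposition}\label{neighborly}
For all $d\geq 3$ and $n\geq 3d-3$ there is a $2$-Leray Buchsbaum
complex of dimension $d-1$ with $n$ vertices and $\beta_1=2$ in which
any two vertices form an edge.
\end{Proposition}

\begin{proof}
We start from $N_d$. Fix $t$, and list the letters of $W_3$ which lie
to the left of $z_t$ at distance $2,3,4,\ldots$, in this order. If the
list has more than $d-2$ terms, it satisfies the hypotheses of Lemma
\ref{sweep} with $z=z_t$, by Proposition \ref{theta}. So we can join
$z_t$ to all its non-neighbors on the left. In the same way we join it
to those on the right. The vertices $z_1,\ldots,z_{p-1},v$ are
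pairwise adjacent in $N_d$. Hence the edges added at one of them are
not incident with the others, and we may treat all $z_t$ one after
another.

Next take $z=v$, and list the letters to its left in $W_3$ from
distance $2$ up to the letter $x_p$. The letter $x_i$ is at distance
$p+i$ from $v$. So the terms after the first $d-2$ are
$x_2,\ldots,x_p$, and Lemma \ref{sweep} adds the remaining non-edges.
This proves the case $n=3d-3$.

We continue by induction on $n$. We carry along an ordering
$f_1,\ldots,f_n$ of all the vertices in which any $d-1$ consecutive
terms form a face. For $n=3d-3$ the word $W_3$ is such an ordering.
Let $z$ be a new vertex. Add the facet $\{z,f_1,\ldots,f_{d-1}\}$ by
Lemma \ref{step} with $R=\{z\}$. Then apply Lemma \ref{sweep} to $z$
and the list $f_2,\ldots,f_n$. Now $z$ is adjacent to every other
vertex, and $z,f_1,\ldots,f_n$ is an ordering of the required kind.
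\end{proof}

\section{Linear resolutions}

Let $c\geq 1$, $2\leq q\leq d$ and $h\geq 0$ be integers. We say that
$(c,d,q,h)$ is {\em realizable} over $K$ if there is a Buchsbaum ring
$K[\Delta]$ of dimension $d$ and codimension $c$ such that $I_\Delta$
has a $q$-linear resolution and $\dim_K H^{q-1}_\mm(K[\Delta])=h$. The
conjecture of Terai and Yoshida says that this is the case whenever
$h\leq h_{c,d,q}$.

\begin{Lemma}\label{necessary}
If $(c,d,q,h)$ is realizable with $q\geq 3$ and $h\geq 2$, then
$c\geq 2d-3q+6$.
\end{Lemma}

This is Corollary \ref{length} with $k=q-2$.

\begin{Theorem}\label{false}
Let $q\geq 3$, $d\geq 4q-6$ and $c=2d-3q+5$. Then
$h_{c,d,q}\geq(3/2)^{q-1}>2$, but no quadruple $(c,d,q,h)$ with
$h\geq 2$ is realizable over any field. In particular, the conjecture
of Terai and Yoshida is false for every $q\geq 3$.
\end{Theorem}

\begin{proof}
We have $q\leq d$ and $c\geq 1$. Also
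$c+q-2=2d-2q+3\geq 3d/2$. Therefore each of the $q-1$ factors of
$$h_{c,d,q}=\prod_{t=0}^{q-2}\frac{c+q-2-t}{d-t}$$
is at least $3/2$. The second assertion follows from Lemma
\ref{necessary}.
\end{proof}

For fixed $q$ and this choice of $c$, the number $h_{c,d,q}$ tends to
$2^{q-1}$ as $d$ grows. So the conjecture fails, for all large $d$, at
every value of $h$ with $2\leq h<2^{q-1}$. In the first of these cases
Lemma \ref{necessary} is the only obstruction.

\begin{Theorem}\label{exact}
Let $d\geq 3$. Over any field, $(c,d,3,2)$ is realizable if and only
if $c\geq 2d-3$.
\end{Theorem}

\begin{proof}
The condition is necessary by Lemma \ref{necessary}. Suppose that it
holds, and let $\Delta$ be the complex of Proposition \ref{neighborly}
with $n=c+d$. Hochster's formula (see \cite[Chapter II]{St}) reads
$$\dim_K\operatorname{Tor}_i^S(I_\Delta,K)_j=
\sum_{|W|=j}\dim_K\widetilde H_{j-i-2}(\Delta_W).$$
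For $W\neq\emptyset$ the complex $\Delta_W$ is connected, because its
graph is complete. It has no homology in degrees $\geq 2$, because
$\Delta$ is $2$-Leray. So the sum vanishes unless $j=i+3$, and
$I_\Delta$ has a $3$-linear resolution. Finally
$\dim_K H^2_\mm(K[\Delta])=\beta_1(\Delta)=2$ by \eqref{local}.
\end{proof}

\begin{Example}
For $q=3$ and $h=2$ the conjectured condition is
$c(c+1)\geq 2d(d-1)$. The least codimensions compare as follows.
$$\begin{array}{c|cccccccc}
d & 3&4&5&6&7&8&9&10\\ \hline
\text{conjectured} & 3&5&6&8&9&11&12&13\\
\text{true} & 3&5&7&9&11&13&15&17
\end{array}$$
The first discrepancy is $(c,d,q,h)=(6,5,3,2)$, on $11$ vertices.
\end{Example}

\begin{Remark}
We do not claim that Lemma \ref{necessary} is sharp for $q\geq 4$ or
for $h\geq 3$. It gives no counterexample with $q=d$.
\end{Remark}

\section{Case of closed manifolds}

Now let $\Delta$ triangulate a closed connected manifold $X$ of
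dimension $m=d-1$. Then $\Delta$ is Buchsbaum over every field.
Duality allows us to gain one vertex over Theorem \ref{main}.

\begin{Theorem}\label{closed}
Let $k\geq 1$ and $m\geq 3k+1$. If $\beta_k(\Delta)\geq 2$ over some
field, then $n\geq 3(m-k)+4$. In particular, $n\geq 3m+1$ if $m\geq 4$
and $\beta_1(\Delta)\geq 2$.
\end{Theorem}

\begin{proof}
By Theorem \ref{main} we only have to exclude $n=3(m+1-k)$. Choose
linearly independent classes $\alpha,\gamma\in H^k(X)$. The class
$w(\alpha,\gamma)$ is nonzero by the proof of Theorem \ref{main}, and
it vanishes on $X^3\setminus D$ by Lemma \ref{product}. Hence
$H^{3k}(X^3,X^3\setminus D)\neq 0$. The set $D$ is a subcomplex of the
product cell structure on the closed manifold $X^3$. By
Poincar\'e--Lefschetz duality, $H_{3m-3k}(D;\mathcal O)\neq 0$, where
$\mathcal O$ is the orientation local system of $X^3$ over $K$. Let
$\zeta$ be a nonzero cellular cycle of $D$ in this degree, with
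coefficients in $\mathcal O$.

The cells of $\zeta$ are products $F_1\times F_2\times F_3$ of
pairwise disjoint faces with $|F_1|+|F_2|+|F_3|=3m-3k+3=n$. So they
are partitions of the vertex set. Among the cells with nonzero
coefficient choose one with $|F_3|$ minimal. We have
$$|F_3|\geq n-2(m+1)=m+1-3k\geq 2.$$
Pick $e\in F_3$ and consider the cell
$F_1\times F_2\times(F_3\setminus\{e\})$. Any other cell of $D$ having
it as a face of codimension one is obtained by adding $e$ to $F_1$ or
to $F_2$. Such a cell has a smaller third factor, so it does not occur
in $\zeta$. Thus $\partial\zeta\neq 0$, a contradiction.
\end{proof}

For $m\geq 3$ there are two connected sums of two $S^{m-1}$-bundles
over $S^1$, an orientable one and a non-orientable one. Both have
$\beta_1=2$. They are the boundaries of the two manifolds obtained by
attaching two $1$-handles to an $(m+1)$-ball.

\begin{Theorem}\label{sums}
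For $m\geq 3$, each of these two connected sums has a combinatorial
triangulation with $3m+3$ vertices.
\end{Theorem}

\begin{proof}
We use the construction of Section 2 with $d=m+2$, so that
$p=m\geq 3$. We allow either or both of the following changes in the
words:
\begin{enumerate}
\item[(i)] interchange $x_p$ and $x_{p-1}$ in $W_3$;
\item[(ii)] interchange $y_p$ and $v$ in $W_1$, and interchange
$y_{p-1}$ and $y_p$ in $W_3$.
\end{enumerate}
Since $p\geq 3$, the interchanges in $W_3$ do not affect the lists
\eqref{lists}. The interchange in $W_1$ replaces $x_py_p$ by $x_pv$,
which occurs in no other list. So in all four cases Lemma \ref{trees}
applies. Let $N$ be the resulting complex.

In each case the three words have distinct first letters and distinct
last letters. Consequently, different edges of $\Theta$ at a node $t$
omit different elements of $\sigma_t$. It follows that the tree $T_F$
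has at most two nodes when $|F|=d-1$. Thus such a face lies in at most
two facets, and $\Theta$ is the dual graph of $N$. By Lemma
\ref{trees}(1), the link of every face with $1\leq|F|\leq d-2$ is then
a stacked ball. So $N$ is a combinatorial $(m+1)$-manifold, and all
these faces lie in $\partial N$. In particular $\partial N$ has
$3d-3=3m+3$ vertices.

In the barycentric subdivision of $N$, the simplices disjoint from
$\partial N$ form a subdivision of $\Theta$. Hence $N$ is the union of
a regular neighborhood of $\Theta$ and a regular neighborhood of
$\partial N$, and the latter is a collar (see
\cite[Chapter 3]{RS}). So $N$ is a ball with two $1$-handles. Its
boundary is the orientable connected sum if $N$ is orientable, and the
non-orientable one otherwise.

It remains to see that both cases occur. Fix orientations of the
simplices $A$ and $B$. Transporting the orientation of $A$ along $P_r$
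gives $\varepsilon_r$ times that of $B$, with $\varepsilon_r=\pm1$.
The manifold $N$ is orientable if and only if
$\varepsilon_1=\varepsilon_2=\varepsilon_3$. Orient each window by the
order of its letters. Then each step along $P_r$ contributes the sign
$(-1)^d$, whatever the letters are. Therefore interchanging two
letters of $A$, or two letters of $B$, in $W_r$ changes the sign of
$\varepsilon_r$. So (i) changes $\varepsilon_3$ only, and (ii) changes
$\varepsilon_1$ and $\varepsilon_3$. Using (ii) if necessary, we get
$\varepsilon_1=\varepsilon_2$. Using (i), we can then give
$\varepsilon_3$ either sign.
\end{proof}

For $m\geq 4$ the least number of vertices of these manifolds is
therefore $3m+1$, $3m+2$ or $3m+3$. We do not decide between the three
values.

Pave\v si\'c \cite{Pa} proved that a closed connected combinatorial
$m$-manifold, $m\geq 3$, whose fundamental group is not free has at
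least $3m+1$ vertices. Theorem \ref{closed} gives the same bound for
free groups of rank at least two, and we obtain the following.

\begin{Corollary}
If $m\geq 4$, the fundamental group of a closed connected
combinatorial $m$-manifold with at most $3m$ vertices is trivial or
infinite cyclic.
\end{Corollary}

For $m\geq 3$ one has
$\binom{n-m-1}{2}\geq\binom{m+2}{2}\beta_1(\Delta)$ by \cite{NS},
\cite{LSS}, \cite{Mu}. The triangulation is called
{\em tight-neighborly} if equality holds. The case $\beta_1=2$ of our
last result is due to Singh \cite{Si}.

\begin{Corollary}\label{tight}
If $\Delta$ is tight-neighborly and $\beta_1(\Delta)\in\{2,3\}$, then
$\beta_1(\Delta)=3$, $m=4$ and $n=15$.
\end{Corollary}

\begin{proof}
Put $\beta=\beta_1(\Delta)$. The hypothesis says that
$$\beta(m+1)(m+2)=(n-m-1)(n-m-2),$$
a product of two consecutive integers. For $m=3$ the left side is $40$
or $60$, and neither is such a product. For $m\geq 4$, Theorem
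\ref{closed} gives $2m(2m-1)\leq\beta(m+1)(m+2)$. If $\beta=2$, this
forces $m=4$, where the left side is again $60$. If $\beta=3$, it
forces $m\leq 11$. For $m=4,\ldots,11$ the left side is then
$$90,\ 126,\ 168,\ 216,\ 270,\ 330,\ 396,\ 468.$$
Only $90=10\cdot 9$ has the required form, and it gives $n=15$.
\end{proof}

\begin{Example}
A tight-neighborly triangulation with $\beta_1=3$, $m=4$ and $n=15$
was constructed by Bagchi and Datta \cite{BD}. The numerical equation
for $\beta_1=3$ has further solutions, such as $m=19$, $n=56$. By
Theorem \ref{closed}, a closed $19$-manifold with $\beta_1=3$ needs at
least $58$ vertices.
\end{Example}

\end{document}
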